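\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=red}

\def\Eb{\mathbb{E}}
\def\Nb{\mathbb{N}}
\def\Pb{\mathbb{P}}
\def\Rb{\mathbb{R}}
\def\Zb{\mathbb{Z}}
\def\Sc{\mathcal{S}}
\def\Tc{\mathcal{T}}
\def\Vc{\mathcal{V}}
\def\Zc{\mathcal{Z}}
\def\Er{\mathbf{E}}
\def\Pr{\mathbf{P}}
\def\Et{\mathit{E}}
\def\ind{\mathbf{1}}
\def\eps{\varepsilon}
\def\id{\mathrm{id}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\numberwithin{equation}{section}

\title{A short proof of non-Gaussian fluctuations\\ for randomly trapped random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Bowditch's functional limit theorems for biased randomly trapped random walks on $\Zb$ whose holding times have infinite variance. The walk stays close to its increasing rearrangement, and the inverse of this rearrangement has independent increments once the embedded walk is fixed. This deals with the ballistic and sub-ballistic regimes together, without regeneration times. In the application to subcritical Galton-Watson trees conditioned to survive, a one-step recursion replaces the analysis of excursions in deep traps and weakens the moment assumption on the offspring law.
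\end{abstract}

{\let\thefootnote\relax\footnotetext{\textit{MSC2020 subject classifications:} 60K37, 60F17, 60G51, 60J80.}}

\section{Introduction}\label{s:int}
A randomly trapped random walk (RTRW) waits at each vertex for a random time whose law is itself random and attached to that vertex. The model is due to Ben Arous, Cabezas, \v{C}ern\'y and Royfman \cite{bccr15}, who found its possible scaling limits on $\Zb$ in the absence of a bias; higher dimensions were treated by \v{C}ern\'y and Wassmer \cite{cewa15}. The biased walk on $\Zb$ includes the directed trap model of Zindy \cite{zi09} and describes biased walks on subcritical Galton-Watson (GW) trees conditioned to survive. Bowditch proved a central limit theorem for it in \cite{bo19}, and in \cite{bo21} found L\'evy limits when the holding times have infinite variance. Our purpose is to give simpler proofs of the three theorems of \cite{bo21}.

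We first describe the model. Fix $\beta>1$ and let $(Y_j)_{j\geq0}$ be the walk on $\Zb$ which starts at $0$ and steps right with probability $\beta/(\beta+1)$ and left otherwise. Its speed, which is also its probability of never returning to $0$, is
\[\upsilon_\beta=\frac{\beta-1}{\beta+1}.\]
The environment $\omega=(\omega_x)_{x\in\Zb}$ is an i.i.d.\ family of probability measures on $(0,\infty)$. Given $\omega$, let $(\eta_{x,i})_{x\in\Zb,i\geq1}$ be independent, with $\eta_{x,i}$ of law $\omega_x$. All of these are independent of $Y$. We use $\Pr,\Er$ for the environment, $\Et^\omega$ for expectation given the environment and $\Pb,\Eb$ for the annealed law. Put $\eta_j:=\eta_{x,i}$ if $Y$ makes its $i$th visit to $x$ at time $j$. The clock process, the RTRW and its hitting times are
\[S_t:=\sum_{j=0}^{\lfloor t\rfloor-1}\eta_j,\qquad X_t:=Y_j\ \text{ for } S_j\leq t<S_{j+1},\qquad \Delta_y:=\inf\{t\geq0:X_t=\lfloor y\rfloor\}.\]

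Let $D_U$, $D_{J_1}$ and $D_{M_1}$ be the space of real c\`adl\`ag functions on $[0,\infty)$ under the locally uniform, $J_1$ and $M_1$ topologies. The inverse of a function $z$ is $z^{-1}(t):=\inf\{s\geq0:z(s)>t\}$. The symbol $\Rightarrow$ denotes convergence in distribution, and $a\asymp b$ means that $a/b$ lies between two positive constants. In the next two theorems
\[a_n=n^{1/\alpha}L(n)\ \text{ with $L$ slowly varying},\qquad n_k\nearrow\infty,\qquad f:\Nb\times(0,\infty)\to\Rb\ \text{ with }\ f(1,\lambda)\asymp\lambda^\alpha,\]
and we write
\begin{equation}\label{e:Psi}
\Psi(\lambda):=\sum_{l=1}^\infty\upsilon_\beta(1-\upsilon_\beta)^{l-1}f(l,\lambda).
\end{equation}

Section \ref{s:sbl} concerns holding times of infinite mean.
\begin{thm}[{\cite[Theorem 1]{bo21}}]\label{t:sub}
Let $\alpha\in(0,1)$ and assume that, for all $l\in\Nb$ and $\lambda>0$,
\begin{equation}\label{e:H1}
\lim_{k\to\infty}-n_k\log\Er\left[\Et^\omega\left[e^{-\lambda\eta_0/a_{n_k}}\right]^l\right]=f(l,\lambda).
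\end{equation}
Then there is a subordinator $\Sc$ with $\Eb[e^{-\lambda\Sc_t}]=\exp(-t\upsilon_\beta\Psi(\lambda))$ such that
\[\left(\frac{S_{n_kt}}{a_{n_k}},\frac{X_{a_{n_k}t}}{n_k}\right)_{t\geq0}\Rightarrow(\Sc,\upsilon_\beta\Sc^{-1})\qquad\text{in }D_{M_1}\times D_U.\]
When \eqref{e:H1} holds along the full sequence of integers, $f(l,\lambda)=f(l,1)\lambda^\alpha$ and $\Sc$ is $\alpha$-stable.
\end{thm}

Section \ref{s:bal} concerns holding times of finite mean and contains the proof of the main theorem, which describes the fluctuations of the walk around its speed.
\begin{thm}[{\cite[Theorem 2]{bo21}}]\label{t:fluc}
Let $\alpha\in(1,2)$, $\Eb[\eta_0]<\infty$ and $\nu_\beta:=\upsilon_\beta/\Eb[\eta_0]$. Assume that, for all $l\in\Nb$ and $\lambda>0$,
\begin{equation}\label{e:H2}
\lim_{k\to\infty}n_k\log\Er\left[\Et^\omega\left[e^{-\lambda(\eta_0-\Eb[\eta_0])/a_{n_k}}\right]^l\right]=f(l,\lambda).
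\end{equation}
Then there is a L\'evy process $\Vc$ with $\Eb[e^{-\lambda\Vc_t}]=\exp(t\nu_\beta\Psi(\lambda))$ such that
\begin{equation}\label{e:fluc}
\left(\frac{\Delta_{n_kt\nu_\beta}-n_kt}{a_{n_k}},\frac{X_{n_kt}-n_kt\nu_\beta}{a_{n_k}}\right)_{t\geq0}\Rightarrow(\Vc,-\nu_\beta\Vc)\qquad\text{in }D_{M_1}\times D_{M_1}.
\end{equation}
When \eqref{e:H2} holds along the full sequence of integers, $f(l,\lambda)=f(l,1)\lambda^\alpha$ and $\Vc$ is $\alpha$-stable.
\end{thm}

The only earlier proofs we know are those of \cite{bo21}, where the two regimes need separate arguments. Theorem \ref{t:sub} is obtained there from a law of large numbers for multiple points and a resampling of the environment. Theorem \ref{t:fluc} is obtained by cutting the walk at regeneration times, expanding the Laplace transform of a block with the help of exponential moment bounds, and then undoing the random time change and interpolating in the $M_1$ metric.

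We instead let the walk take all of its holding times at a vertex in one go. This rearranged walk is close to $X$ for a pathwise reason (Lemma \ref{l:rea}). Given $Y$, its hitting times are sums of independent variables, so a single application of the ergodic theorem yields their limit in both regimes (Proposition \ref{p:Z}). These two steps make up Section \ref{s:occ}, and each theorem then follows by taking inverses twice. Conditioning on the walk and summing over vertices is a classical device for random walk in random scenery \cite{kesp79}, and it is applied to the clock at a fixed time in \cite{cewa15} and \cite[Section 2]{bo21}. Writing a hitting time as a sum over vertices goes back at least to \cite{kks75}. From \cite{bo21} we also keep the use of Whitt's inversion theorems and the idea of a bound quadratic in $l$, for which Lemma \ref{l:dom} gives a shorter proof.

In Section \ref{s:GW} we turn to the walk on a subcritical GW-tree, and state and prove Theorem \ref{t:GW}. Checking \eqref{e:H2} for this model is the longest part of \cite{bo21}. It takes eight lemmas and rests, following \cite{bfgh12}, on a decomposition of excursions at the deepest vertex of a trap, a coupling with an infinite trap and the asymptotics of the height of a GW-tree. We use only the equations obtained by conditioning on the first step of the walk. A contraction estimate, in the spirit of \cite{ro92}, expresses the quenched Laplace transform of a holding time through its quenched mean. That a long trapping time is governed by its quenched mean is familiar from \cite{bfgh12,beha12}. A telescoping sum then gives the required limit. This last step is an elementary case of Goldie's implicit renewal method \cite{go91}, which was extended to trees in \cite{jeol12}; see also \cite{ke17} for the lattice case.

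No result of \cite{bo21} is assumed. Besides the ergodic theorem and the law of the iterated logarithm, we rely on three textbook facts about Skorohod space, stated at the start of the next section.

\section{Occupation times}\label{s:occ}
In this section we carry out the part of the argument that is common to both regimes. Let $D_\uparrow$ be the set of non-negative, non-decreasing, unbounded c\`adl\`ag functions, on which $z\mapsto z^{-1}$ is an involution, and let $\id$ be the identity function. The facts we quote are the following.
\begin{enumerate}
\item[(F1)] \emph{Skorohod's criterion} (\cite[Chapter VI, \S5]{gisk74}; also a case of Aldous' criterion \cite[Theorems 16.10 and 16.11]{ka02}). Suppose that c\`adl\`ag processes $Z_n$ with independent increments converge to a L\'evy process in finite-dimensional distributions, and that for all $\delta,t_0>0$
\[\lim_{h\downarrow0}\limsup_{n\to\infty}\sup_{s\leq t\leq (s+h)\wedge t_0}\Pb(|Z_n(t)-Z_n(s)|>\delta)=0.\]
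Then they converge in distribution in $D_{J_1}$.
\item[(F2)] \emph{Inversion} \cite[Theorem 13.6.3 and Corollary 13.6.4]{wh02}. Let $z_n,z\in D_\uparrow$, with $z$ strictly increasing and $z(0)=0$. Then $z_n\to z$ in $D_{M_1}$ if and only if $z_n^{-1}\to z^{-1}$ in $D_U$.
\item[(F3)] \emph{Inversion with centring} \cite[Theorem 13.7.1]{wh02}. Let $z_n\in D_\uparrow$ and $c_n\to\infty$. If $c_n(z_n-\id)\to z$ in $D_{M_1}$ and $z(0)=0$, then $c_n(z_n^{-1}-\id)\to-z$ in $D_{M_1}$.
\end{enumerate}
By Skorohod's representation theorem, (F2) and (F3) apply to convergence in distribution, and give joint convergence of a process and its inverse.

Until the end of Section \ref{s:bal}, the hypotheses of Theorem \ref{t:sub} or of Theorem \ref{t:fluc} are in force, $n\to\infty$ along $(n_k)$, and we write $\upsilon,\nu$ for $\upsilon_\beta,\nu_\beta$. Fix $p$ with $1/2<p<\min(1,1/\alpha)$, so that $n^p=o(n)$ and $n^p=o(a_n)$. For $x\in\Zb$ and $y\geq0$ define
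\[\ell_x:=\#\{j\geq0:Y_j=x\},\qquad T_x:=\sum_{i=1}^{\ell_x}\eta_{x,i},\qquad A(y):=\sum_{x\leq y}T_x.\]
Thus $A(y)$ is the total time that $X$ spends in $(-\infty,y]$, and $A^{-1}$ is the increasing rearrangement of $X\vee0$. Almost surely $A$ is finite, because $Y_j\to\infty$, and both $A$ and $S$ are unbounded, because $\sum_{x\geq0}\eta_{x,1}=\infty$. We start by showing that the rearrangement hardly moves the walk.

\begin{lem}\label{l:rea}
There is an almost surely finite random variable $\Gamma$ such that, for all $t,y\geq0$,
\begin{align}
|X_t-A^{-1}(t)|+|\upsilon S^{-1}(t)-A^{-1}(t)|&\leq\Gamma\,(1+A^{-1}(t))^p,\label{e:rea}\\
\Big|\sum_{x\leq y}\ell_x-y/\upsilon\Big|&\leq\Gamma\,(1+y)^p.\label{e:loc}
\end{align}
\end{lem}
\begin{proof}
The law of the iterated logarithm gives $Y_j=\upsilon j+O(j^p)$ almost surely. Since $\sum_{x\leq y}\ell_x=\#\{j:Y_j\leq y\}$, this implies \eqref{e:loc}.

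Let $S_j\leq t<S_{j+1}$, so that $X_t=Y_j$ and $S^{-1}(t)=j+1$. If $y\geq\max_{i\leq j}Y_i$ then $A(y)\geq S_{j+1}>t$, while if $y<\min_{i\geq j}Y_i$ then $A(y)\leq S_j\leq t$. Hence
\[\min_{i\geq j}Y_i\;\leq\;A^{-1}(t)\;\leq\;\max_{i\leq j}Y_i.\]
It follows that $X_t$, $\upsilon S^{-1}(t)$ and $A^{-1}(t)$ all equal $\upsilon j+O(1+j^p)$. In particular $j=O(1+A^{-1}(t))$, and \eqref{e:rea} follows.
\end{proof}

Set $m:=0$ if $\alpha<1$ and $m:=\Eb[\eta_0]$ if $\alpha>1$. For $\theta\geq0$ let
\[\psi_l(\theta):=\log\Eb\Big[\exp\Big(-\theta\sum_{i=1}^l(\eta_{0,i}-m)\Big)\Big]=\log\Er\left[\Et^\omega\big[e^{-\theta(\eta_0-m)}\big]^l\right].\]
If $\alpha<1$ then $\psi_l$ is non-positive and non-increasing. If $\alpha>1$ then $\psi_l$ is non-negative by Jensen's inequality, and it is convex with $\psi_l(0)=0$. In either case $|\psi_l|$ is non-decreasing, and our hypothesis reads $n|\psi_l(\lambda/a_n)|\to f(l,\lambda)$. The next lemma allows us to sum this limit over $l$ and identifies the stable case.

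\begin{lem}\label{l:dom}
There are constants $C_\lambda$ and $C$, independent of $l$ and $n$, such that
\[n|\psi_l(\lambda/a_n)|\leq C_\lambda l^2\qquad\text{and}\qquad0\leq f(l,\lambda)\leq Cl^2\lambda^\alpha.\]
If the hypothesis holds along the full sequence of integers then $f(l,\lambda)=f(l,1)\lambda^\alpha$.
\end{lem}
\begin{proof}
Write $\theta=\lambda/a_n$. By Jensen's inequality, $l\psi_1(\theta)\leq\psi_l(\theta)\leq\psi_1(l\theta)$. For $\alpha<1$ this gives $|\psi_l|\leq l|\psi_1|$, which implies both bounds. For $\alpha>1$ it gives $f(l,\lambda)\leq f(1,l\lambda)$, which implies the second. To get the first, let $q(x):=e^{-x}-1+x=x^2\int_0^1(1-s)e^{-sx}\,\mathrm{d}s$, so that $q(lx)\leq l^2q(x)$ for $x\geq0$. Using $\log z\leq z-1$,
\[\psi_1(l\theta)\;\leq\;\Eb[q(l\theta\eta_0)]\;\leq\;l^2\,\Eb[q(\theta\eta_0)]\;=\;l^2\big(e^{\psi_1(\theta)-\theta m}-1+\theta m\big).\]
The last bracket is $O(1/n)$, because $\psi_1(\theta)=O(1/n)$ and, as $\alpha<2$, also $\theta^2=O(1/n)$.

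Along the full sequence, for each $c>0$ we have $n|\psi_l(1/a_{\lfloor cn\rfloor})|\to f(l,1)/c$ and $a_{\lfloor cn\rfloor}/a_n\to c^{1/\alpha}$. Monotonicity of $|\psi_l|$ gives $f(l,\lambda)\geq f(l,1)/c$ when $c>\lambda^{-\alpha}$, and the reverse inequality when $c<\lambda^{-\alpha}$. Now let $c\to\lambda^{-\alpha}$.
\end{proof}

In particular, the series \eqref{e:Psi} converges and $\Psi(\lambda)\asymp\lambda^\alpha$. We can now prove the limit theorem for occupation times. Below, $\pm$ stands for the sign of $\alpha-1$.

\begin{prp}\label{p:Z}
Let $Z_n(t):=a_n^{-1}\sum_{0<x\leq nt}(T_x-m\ell_x)$. Then $Z_n\Rightarrow\Zc$ in $D_{J_1}$, where $\Zc$ is a L\'evy process with $\Eb[e^{-\lambda\Zc_t}]=e^{\pm t\Psi(\lambda)}$ for $\lambda>0$.
\end{prp}
\begin{proof}
For $x\geq0$ let $e_x$ be the sequence of steps that $Y$ takes between its first visits to $x$ and $x+1$. The $e_x$ are i.i.d.\ and $\ell_x$ is a fixed function of $(e_x,e_{x+1},\dots)$. So $(\ell_x)_{x\geq0}$ is stationary and ergodic, with $\Pb(\ell_0=l)=\upsilon(1-\upsilon)^{l-1}$. By the ergodic theorem, almost every path $Y$ has the following property: whenever $0\leq s_n\leq t_n$, $s_n\to s$ and $t_n\to t$,
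\[\frac1n\sum_{ns_n<x\leq nt_n}g(\ell_x)\to(t-s)\Eb[g(\ell_0)]\]
for each of the functions $g(l)=\ind_{\{l=R\}}$ and $g(l)=l^2\ind_{\{l>R\}}$, $R\in\Nb$. It suffices to prove the proposition conditionally on such a path.

Given $Y$ the variables $T_x$ are independent. Hence $Z_n$ has independent increments, and $\zeta_n:=Z_n(t_n)-Z_n(s_n)$ satisfies
\begin{equation}\label{e:lap}
\log\Eb\big[e^{-\lambda\zeta_n}\,\big|\,Y\big]=\frac1n\sum_{ns_n<x\leq nt_n}n\psi_{\ell_x}(\lambda/a_n)\;\to\;\pm(t-s)\Psi(\lambda).
\end{equation}
Indeed, the terms with $\ell_x\leq R$ contribute $\pm(t-s)\Eb[f(\ell_0,\lambda)\ind_{\{\ell_0\leq R\}}]$ in the limit. By Lemma \ref{l:dom} the others contribute at most $C_\lambda(t-s)\Eb[\ell_0^2\ind_{\{\ell_0>R\}}]$ in absolute value, which vanishes as $R\to\infty$.

As $\zeta_n$ may take both signs, we spell out why \eqref{e:lap} gives convergence in law. Every positive power of $e^{-\zeta_n}$ has bounded expectation, so these variables are tight and any limit point $V$ has $\Eb[V^\lambda]=e^{\pm(t-s)\Psi(\lambda)}$ for all $\lambda>0$. Letting $\lambda\downarrow0$ shows that $V>0$ almost surely. A Laplace transform on an interval determines the law, so $\zeta_n$ converges to the law with transform $e^{\pm(t-s)\Psi}$.

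These laws form a convolution semigroup, which is weakly continuous by the same argument, so they are the marginals of a L\'evy process $\Zc$. Constant sequences $s_n,t_n$ give convergence of the finite-dimensional distributions. When $s=t$ we get $\zeta_n\to0$ in probability, and by compactness of $[0,t_0]$ this is the remaining condition in (F1).
\end{proof}

\section{Sub-ballistic regime}\label{s:sbl}
Here $\alpha<1$ and $m=0$. We invert $A$ to reach the walk, and invert once more to reach the clock.

\begin{proof}[Proof of Theorem \ref{t:sub}]
By Proposition \ref{p:Z}, $A(n\,\cdot)/a_n=Z_n+A(0)/a_n\Rightarrow\Zc$. The limit is a subordinator with $\Pb(\Zc_t=0)=\lim_{\lambda\to\infty}e^{-t\Psi(\lambda)}=0$ for $t>0$, so it is strictly increasing and unbounded. Put $\Sc_t:=\Zc_{\upsilon t}$. By (F2),
\[A^{-1}(a_n\,\cdot)/n\Rightarrow\Zc^{-1}=\upsilon\Sc^{-1}\qquad\text{in }D_U.\]
In particular $A^{-1}(a_nt)/n$ is tight for each $t$, so the bound in \eqref{e:rea} is $o(n)$ in probability, uniformly up to time $a_nt$. Therefore
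\[\big(S^{-1}(a_n\,\cdot)/n,\;X_{a_n\cdot}/n\big)\Rightarrow(\Sc^{-1},\upsilon\Sc^{-1})\qquad\text{in }D_U\times D_U.\]
The first coordinate is the inverse of $S_{n\cdot}/a_n$, and (F2) gives the stated convergence. Along the full sequence, Lemma \ref{l:dom} shows that $\Psi(\lambda)=\Psi(1)\lambda^\alpha$, so $\Sc$ is $\alpha$-stable.
\end{proof}

\section{Ballistic regime}\label{s:bal}
Now $\alpha>1$ and $m=\Eb[\eta_0]=\upsilon/\nu$. The argument is that of the previous section with (F3) in place of (F2). At no extra cost it covers any process close to $X$, which will be convenient on the tree.

\begin{prp}\label{p:W}
Under the assumptions of Theorem \ref{t:fluc}, let $W$ be a c\`adl\`ag process on $\Zb$ which starts at $0$, has jumps $\pm1$ and is unbounded above. Suppose that $\sup_{s\leq nt}|W_s-X_s|/a_n\to0$ in probability for every $t$. Then \eqref{e:fluc} holds for $W$ and its hitting times $\Delta^W$, with $\Vc_t:=\Zc_{\nu t}$.
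\end{prp}
\begin{proof}
Let $c_n:=n/a_n$, which tends to infinity, and $z_n(t):=A(\nu nt)/n$. We have
\[A(y)-\frac y\nu=\sum_{x\leq y}(T_x-m\ell_x)+m\Big(\sum_{x\leq y}\ell_x-\frac y\upsilon\Big).\]
The vertices $x\leq0$ add a fixed finite amount to the first sum, and the last term is controlled by \eqref{e:loc}. Since $n^p=o(a_n)$, Proposition \ref{p:Z} yields $c_n(z_n-\id)\Rightarrow\Vc$ in $D_{J_1}$, and hence in $D_{M_1}$. By (F3),
\begin{equation}\label{e:inv}
c_n(z_n^{-1}-\id)=\left(\frac{A^{-1}(nt)-\nu nt}{\nu a_n}\right)_{t\geq0}\Rightarrow-\Vc\qquad\text{in }D_{M_1}.
\end{equation}

In particular $A^{-1}(nt)/n$ is tight for each $t$. By \eqref{e:rea} and the assumption on $W$,
\begin{equation}\label{e:close}
\sup_{s\leq nt}|W_s-A^{-1}(s)|/a_n\to0\qquad\text{in probability.}
\end{equation}
Because $A^{-1}$ is non-decreasing, \eqref{e:close} also holds for $\overline W_t:=\max_{s\leq t}W_s$. Let $w_n(t):=(\overline W_{nt}+1)/(\nu n)$, whose inverse is $w_n^{-1}(t)=\Delta^W_{\nu nt}/n$. Then \eqref{e:inv} gives $c_n(w_n-\id)\Rightarrow-\Vc$, and a second application of (F3) shows that
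\[\left(\frac{\Delta^W_{\nu nt}-nt}{a_n},\frac{\overline W_{nt}+1-\nu nt}{\nu a_n}\right)_{t\geq0}\Rightarrow(\Vc,-\Vc)\qquad\text{in }D_{M_1}\times D_{M_1}.\]
Since \eqref{e:close} holds for both $W$ and $\overline W$, we may replace $\overline W+1$ by $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fluc}]
Take $W=X$ in Proposition \ref{p:W}. Along the full sequence, Lemma \ref{l:dom} shows that $\Psi(\lambda)=\Psi(1)\lambda^\alpha$, so $\Vc$ is $\alpha$-stable.
\end{proof}

\section{Random walks on Galton-Watson trees}\label{s:GW}
Let $\xi$ be an offspring variable with mean $\mu\in(0,1)$ and $\Pr(\xi\geq2)>0$. Let $\xi^*$ have the size-biased law $\Pr(\xi^*=j)=j\Pr(\xi=j)/\mu$, and put $\kappa:=\Er[\xi^*-1]>0$. The GW-tree conditioned to survive, $\Tc$, has the following description \cite{ke86}. There is an infinite path $\rho_0,\rho_1,\dots$ from the root, the backbone. Independently, each $\rho_x$ has a number of further children distributed as $\xi^*-1$, and each of these is the root of an independent unconditioned GW-tree. Together with $\rho_x$, these finite trees form the branch at $\rho_x$.

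The $\beta$-biased walk on $\Tc$ starts at $\rho_0$ and chooses its next position with weight $\beta$ for each child and weight $1$ for the parent, if there is one. Let $W_t$ be its generation at time $\lfloor t\rfloor$, and let $\Delta^W_y$ be the time at which it first reaches generation $\lfloor y\rfloor$. The Gaussian regime $1<\beta<\mu^{-1/2}$ is treated in \cite{bo19} and the sub-ballistic regime $\beta>\mu^{-1}$ in \cite{bo18}. We consider the range in between, where
\[\gamma:=\frac{\log(1/\mu)}{\log\beta}\in(1,2)\qquad\text{and}\qquad\nu_\beta:=\frac{(\beta-1)(1-\beta\mu)}{(\beta+1)(1-\beta\mu)+2\beta\kappa}.\]

\begin{thm}\label{t:GW}
Let $\Er[\xi^3]<\infty$ and $\mu^{-1/2}<\beta<\mu^{-1}$. Fix $\varsigma>0$ and put $n_k=\lfloor\varsigma\mu^{-k}\rfloor$. Then there is a L\'evy process $\Vc$ such that
\[\left(\frac{\Delta^W_{n_kt\nu_\beta}-n_kt}{n_k^{1/\gamma}},\frac{W_{n_kt}-n_kt\nu_\beta}{n_k^{1/\gamma}}\right)_{t\geq0}\Rightarrow(\Vc,-\nu_\beta\Vc)\qquad\text{in }D_{M_1}\times D_{M_1}.\]
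\end{thm}

This is \cite[Theorem 3]{bo21}, where the stronger condition $\Er[\xi^{2+\gamma}]<\infty$ is assumed. Subsection \ref{s:red} reduces the theorem to \eqref{e:H2}. Subsection \ref{s:rec} relates the quenched Laplace transform of a holding time to its quenched mean, using $\gamma>1$. Subsection \ref{s:asy} computes the limit, using $\gamma<2$.

\subsection{Reduction to a randomly trapped random walk}\label{s:red}
This step follows \cite[Section 5.1]{bo21}. Extend the backbone to $(\rho_x)_{x\in\Zb}$, with $\rho_x$ in generation $x$ and with i.i.d.\ branches. Run the biased walk on the extended tree from $\rho_0$, and let $X_t$ be the index of the branch it occupies at time $\lfloor t\rfloor$. The walk leaves a branch to the right with probability $\beta/(\beta+1)$, independently of the branch and of the time spent in it. So $X$ is an RTRW, in which $\omega_x$ is the law of the time needed to go from $\rho_x$ to $\{\rho_{x-1},\rho_{x+1}\}$.

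Erasing the steps along edges outside $\Tc$ produces the walk on $\Tc$. The number $\sigma$ of erased steps is finite because $X_t\to\infty$, and at any time the two walks are at distance at most $\sigma$. The height $H_x$ of the branch at $\rho_x$ satisfies $\Pr(H_x>j)\leq\kappa\mu^j$ by Markov's inequality. By the Borel-Cantelli lemma, almost surely
\[\sup_{s\leq nt}|W_s-X_s|\leq\sigma+\max_{|x|\leq nt}H_x=O(\log n).\]
In view of Proposition \ref{p:W}, it remains to check the hypotheses of Theorem \ref{t:fluc} with $\alpha=\gamma$ and $a_n=n^{1/\gamma}$.

\subsection{A recursion for the trapping times}\label{s:rec}
Consider a vertex with $J$ children, each the root of an independent GW-tree. From this vertex the walk moves to each child with weight $\beta$ and exits with weight $b$. Let $\tau$ be the number of steps until it exits. For $\theta>0$ put
\[\eps:=e^\theta-1,\qquad\phi:=\Et^\omega[e^{-\theta\tau}],\qquad u:=b\,(1/\phi-1),\qquad M:=b\,\Et^\omega[\tau].\]
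We need two cases, in both of which $\Er[J^2]<\infty$.
\begin{enumerate}[1)]
\item At an ordinary vertex $(J,b)=(\xi,1)$, and $\tau$ is the hitting time of the parent. We then write $(u_\circ,M_\circ)$ for $(u,M)$.
\item At the backbone vertex $\rho_0$ we have $(J,b)=(\xi^*-1,\beta+1)$ and $\tau=\eta_0$. We then write $(u_*,M_*)$.
\end{enumerate}
The children carry i.i.d.\ copies $(u_i,M_i)$ of $(u_\circ,M_\circ)$, independent of $J$. Conditioning on the first step gives
\[(b+\beta J)e^\theta\phi=b+\beta\sum_{i=1}^J\frac{\phi}{1+u_i},\qquad(b+\beta J)(\Et^\omega[\tau]-1)=\beta\sum_{i=1}^J(M_i+\Et^\omega[\tau]).\]
With $F(x):=\beta x/(1+x)$, these equations rearrange to
\begin{equation}\label{e:rec}
u=(b+\beta J)\eps+\sum_{i=1}^JF(u_i),\qquad M=b+\beta J+\beta\sum_{i=1}^JM_i.
\end{equation}
Iterating the second equation down the finite tree gives $\Er[M_\circ]=(1+\beta\mu)\sum_{j\geq0}(\beta\mu)^j$, which is finite as $\beta\mu<1$. Hence $m:=\Eb[\eta_0]$ satisfies
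\[(\beta+1)m=\Er[M_*]=\beta+1+\frac{2\beta\kappa}{1-\beta\mu},\]
and so $\upsilon_\beta/m=\nu_\beta$.

We first observe that a smooth function nearly commutes with the sum in \eqref{e:rec}. From here on, constants $C$ do not depend on $\eps$.

\begin{lem}\label{l:add}
Let $g\in C^2[0,\infty)$ with $g(0)=0$ and $g''$ bounded. In both cases,
\[\Er\Big|g(\eps M)-g'(0)(b+\beta J)\eps-\sum_{i=1}^Jg(\beta\eps M_i)\Big|\leq C\eps^2.\]
\end{lem}
\begin{proof}
Let $c:=\sup|g''|$. For $x,y\geq0$ we have $|g(x)-g'(0)x|\leq cx^2$ and
\[|g(x+y)-g(x)-g(y)|=\Big|\int_0^x\!\!\int_0^yg''(r+s)\,\mathrm{d}r\,\mathrm{d}s\Big|\leq cxy.\]
By \eqref{e:rec}, $\eps M=x_0+\dots+x_J$ with $x_0=(b+\beta J)\eps$ and $x_i=\beta\eps M_i$. The variable in the statement is therefore at most $c(x_0^2+\sum_{0\leq i<j\leq J}x_ix_j)$. No $M_i$ appears squared, so independence, $\Er[J^2]<\infty$ and $\Er[M_\circ]<\infty$ bound its mean by $C\eps^2$.
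\end{proof}

The M\"obius map $F$ is conjugate to multiplication by $\beta$:
\begin{equation}\label{e:conj}
F(\Phi(x))=\Phi(\beta x),\qquad\text{where}\quad\Phi(x):=\frac{(\beta-1)x}{\beta-1+x}.
\end{equation}
Consequently $\Phi(\eps M)$ almost solves the recursion for $u$. Since that recursion contracts in $L^1$, the two must be close.

\begin{lem}\label{l:con}
In both cases, $\Er|u-\Phi(\eps M)|\leq C\eps^2$.
\end{lem}
\begin{proof}
Lemma \ref{l:add} applies to $g=\Phi$, for which $\Phi'(0)=1$. By \eqref{e:conj} it says that
\[\Er\Big|\Phi(\eps M)-(b+\beta J)\eps-\sum_{i=1}^JF(\Phi(\eps M_i))\Big|\leq C\eps^2.\]
As $F$ is $\beta$-Lipschitz on $[0,\infty)$, comparison with \eqref{e:rec} gives
\[\Er|u-\Phi(\eps M)|\leq\beta\,\Er[J]\;\Er|u_\circ-\Phi(\eps M_\circ)|+C\eps^2.\]
Both sides are finite because $F$ and $\Phi$ are bounded. At an ordinary vertex $\beta\Er[J]=\beta\mu<1$, which proves the claim in that case. The same inequality then proves it at the backbone vertex.
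\end{proof}

\subsection{Asymptotics of the Laplace transforms}\label{s:asy}
We are left with expectations of smooth functions of $\eps M_*$. A second use of Lemma \ref{l:add} evaluates them, and produces the periodic factor which accounts for the subsequences in Theorem \ref{t:GW}.

\begin{lem}\label{l:per}
Let $g\in C^2[0,\infty)$ satisfy $g(0)=g'(0)=0$ and $g''>0$, with $g'$ and $g''$ bounded. There is a continuous function $Q:(0,\infty)\to(0,\infty)$ with $Q(\beta\eps)=Q(\eps)$ such that
\[\Er[g(\eps M_*)]=\eps^\gamma Q(\eps)+O(\eps^2).\]
\end{lem}
\begin{proof}
The function $r(\eps):=\eps^{-\gamma}\Er[g(\eps M_\circ)]$ is finite, positive and continuous. Being convex with $g(0)=0$, the non-negative function $g$ is superadditive. So \eqref{e:rec} and Lemma \ref{l:add} give
\[0\leq\Er[g(\eps M_\circ)]-\mu\Er[g(\beta\eps M_\circ)]\leq C\eps^2.\]
Since $\mu=\beta^{-\gamma}$, this reads $0\leq r(\eps)-r(\beta\eps)\leq C\eps^{2-\gamma}$. As $\gamma<2$, summing a geometric series shows that $r(\beta^{-j}\eps)$ increases, locally uniformly in $\eps$ as $j\to\infty$, to a limit $r_\infty(\eps)=r(\eps)+O(\eps^{2-\gamma})$. This limit is positive, continuous and invariant under $\eps\mapsto\beta\eps$. Finally, Lemma \ref{l:add} at the backbone vertex gives
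\[\Er[g(\eps M_*)]=\kappa\,\Er[g(\beta\eps M_\circ)]+O(\eps^2)=\kappa(\beta\eps)^\gamma r_\infty(\eps)+O(\eps^2).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:GW}]
Fix $l\in\Nb$ and let $h(x):=(1+x/(\beta+1))^{-l}$, so that $\Et^\omega[e^{-\theta\eta_0}]^l=h(u_*)$. Define
\[g(x):=h(\Phi(x))-1+\frac{lx}{\beta+1}.\]
Then $g(0)=g'(0)=0$. The first two derivatives of $h$ and $\Phi$ are bounded on $[0,\infty)$, with $h',\Phi''<0<h''$. Hence $g'$ and $g''=h''(\Phi)(\Phi')^2+h'(\Phi)\Phi''$ are bounded and $g''>0$. Let $Q_l$ be the function given by Lemma \ref{l:per}; by continuity and periodicity, $Q_l\asymp1$. Since $h$ is Lipschitz, Lemmas \ref{l:con} and \ref{l:per} give
\[\Er\big[\Et^\omega[e^{-\theta\eta_0}]^l\big]=\Er[h(\Phi(\eps M_*))]+O(\eps^2)=1-lm\eps+\eps^\gamma Q_l(\eps)+O(\eps^2).\]
Taking logarithms and adding $lm\theta=lm\eps+O(\eps^2)$, we find that, as $\theta\to0$,
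\[\log\Er\left[\Et^\omega\big[e^{-\theta(\eta_0-m)}\big]^l\right]=\eps^\gamma Q_l(\eps)+O(\eps^2).\]
Now take $\theta=\lambda n_k^{-1/\gamma}$. As $k\to\infty$ we have $n_k\eps^\gamma\to\lambda^\gamma$, $n_k\eps^2\to0$ and $\beta^k\eps\to\lambda\varsigma^{-1/\gamma}$. Because $Q_l(\eps)=Q_l(\beta^k\eps)$, condition \eqref{e:H2} holds with
\[f(l,\lambda)=\lambda^\gamma Q_l(\lambda\varsigma^{-1/\gamma}).\]
In particular $f(1,\lambda)\asymp\lambda^\gamma$, and the theorem follows from Proposition \ref{p:W} and Subsection \ref{s:red}.
\end{proof}

\end{document}
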